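\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Nb}{\mathcal{N}_{[0,1]}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\coup}{\mathscr{C}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\TLB}{TLB}
\DeclareMathOperator{\SLB}{SLB}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
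\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\title{A convergent hierarchy of lower bounds for the network Gromov-Wasserstein distance and its exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Third Lower Bound for the Gromov-Wasserstein distance to a sequence of lower bounds computed by nested optimal transport. The sequence increases to the distance for all weighted, directed measure networks and all $p\in[1,\infty]$. For finite $p$ we determine its rate for every network $X$: the largest error in the $p$th power at level $k$, over all networks compared with $X$, equals a Rademacher complexity of $X$ up to factors depending only on $p$. For Euclidean data this is of order $k^{-1/2}$, with no dependence on the dimension. For networks on $n$ nodes, the worst error in the distance itself has order $\min\{1,\log n/k\}^{1/\max\{p,2\}}$. We also show that nesting matters: comparing the laws of sampled weight matrices can leave an error of order $k^{-1/4}$ where the nested bound has error $O(\sqrt{\log k/k})$.
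\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and related literature}

The Gromov-Wasserstein (GW) distance compares two networks by aligning their nodes so that edge weights agree as well as possible. Finding the alignment is a nonconvex problem, and a local search gives only an upper bound. To certify that two networks are far apart, one needs a lower bound.

Building on \cite{Mem11}, Chowdhury and M\'emoli \cite{CM19} proved a hierarchy of such bounds for arbitrary measure networks. Its principal member is the Third Lower Bound (TLB), which compares distributions of distributions of edge weights and needs only linear optimal transport (OT). This hierarchy is finite, and it can miss the distance entirely. For instance, all of its members vanish on two regular graphs with the same order and degree. One would like to continue it until it reaches the distance, and to know how many levels a given network needs.

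Two recent papers construct infinite hierarchies for compact metric measure spaces. Xu and Wu \cite{XW26} extend the Second Lower Bound (SLB) by comparing the laws of the distance matrices of $k$ sampled points. They prove convergence to GW, with an error bounded by the empirical Wasserstein errors of both spaces. In $\R^d$ with $d>2p$, this bound has order $k^{-1/d}$. The work closest to ours is that of Hur, Khoo and Wang \cite{HKW26}, who extend the TLB for $p=2$ by using distances to $k$ reference points. Their bounds converge to the bilinear relaxation of GW, which equals GW when both metrics are of negative type. For subsets of $\R^{d}$ and $\R^{d'}$ they bound the error in the squared distance by $O(\sqrt{(d+d')/k})$. Their $k$th bound minimizes a polynomial of degree $k$ in the coupling.

For finite spaces there are also semidefinite hierarchies \cite{TNS25}. In the related dense quadratic assignment problem, additive error $\e$ can be reached in time $n^{O(\e^{-2}\log n)}$ \cite{AFK02}, also through Sherali-Adams relaxations \cite{YZ14}. For graph edit distance, $\log n$ can be replaced by a bound on the VC dimension of both graphs \cite{DGNN26}. Upper bounds of order $\sqrt{\log n/k}$ are therefore familiar. Our aim is a two-sided estimate that holds for each network, finite or not.

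Several of our tools come from elsewhere. The couplings we use are the bicausal couplings of two i.i.d.\ sequences, and their recursive description belongs to the theory of the nested distance \cite{PP12,BBLZ17}. Iterated Wasserstein distances were related to color refinement and to a variant of GW in \cite{CLMWW22}. Our complexity measure is built from the Bernoulli version of a functional of Fernique \cite{Fer75}; see \cite{BMM26} and its references for recent work on that version. The upper bounds adapt the sequential symmetrization of Rakhlin, Sridharan and Tewari \cite{RST11} and the contraction principle \cite{LT91}.

\subsection{Contributions}

We define lower bounds $\TLB_{k,p}$, $k\geq2$, by matching $k$ pairs of nodes one pair at a time. For symmetric networks and finite $p$, level $2$ is the TLB. As in \cite{CM19}, each bound with $p<\infty$ is a Wasserstein distance between network invariants and is computed by linear OT (Proposition \ref{prop:invariant}).

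The main result is Theorem \ref{thm:main}. It states that $\TLB_{k,p}$ increases to $\GW_p$ for all networks and all $p\in[1,\infty]$. No symmetry, continuity or compactness is assumed. Moreover, for weights in $[0,1]$ and $p<\infty$,
\[
\frac{p}{2^{p+1}}\,\rho_k(X)\;\leq\;\sup_Y\big(\GW_p(X,Y)^p-\TLB_{k,p}(X,Y)^p\big)\;\leq\;6p\,\rho_k(X),
\]
where $\rho_k(X)$ measures how well the weights of $X$ can be correlated with $k$ random signs. The simpler of the two networks thus controls the error. If one of them is a metric space of negative type, the error is at most $9p/\sqrt k$.

Theorem \ref{thm:minimax} gives the worst error in the distance itself when one network has $n$ nodes, for all $n$, $k$ and $p$. Theorem \ref{thm:pair} shows that an error of order $\sqrt{\log n/k}$ occurs even when both networks have $n$ nodes. Theorem \ref{thm:slb} shows that the network version of the hierarchy of \cite{XW26} does not achieve these rates.

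\subsection{Organization of the paper}

Sequential couplings and the associated invariants are introduced in \S\ref{sec:seq}. The convergence theorems are in \S\ref{sec:bounds}, and the two finite constructions are in \S\ref{sec:examples}. We list what remains open in \S\ref{sec:discussion}.

\subsection{Notation and basic terminology}

A \emph{network} $(X,\w_X,\mu_X)$ consists of a Polish space, a bounded Borel function $\w_X:X^2\to\R$, and a fully supported Borel probability measure. We write $\Nm$ for the collection of networks and $\Nb$ for those with weights in $[0,1]$. The transpose of a function $f$ on $X^2$ is $f^\top(x,x'):=f(x',x)$.

Given $X,Y\in\Nm$, let $\coup$ be the set of couplings of $\mu_X$ and $\mu_Y$. For $z=(x,y)$ and $z'=(x',y')$, put
\[
\Delta(z,z'):=\w_X(x,x')-\w_Y(y,y'),\qquad
\dis_p(\pi):=\|\Delta\|_{L^p(\pi\otimes\pi)},\qquad
\GW_p(X,Y):=\inf_{\pi\in\coup}\dis_p(\pi).
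\]
Thus $\GW_p=2d_{\Nm,p}$ in the notation of \cite{CM19}. We use two facts from \cite[\S2]{CM19}: $\coup$ is narrowly compact, and $\dis_p$ is continuous on $\coup$ when $p<\infty$.

We write $[m]:=\{1,\dots,m\}$, and $\avg_{i\neq j}$ for the average over ordered pairs of distinct indices in $[k]$. A \emph{random sign} is uniform on $\{\pm1\}$, and $\sgn 0:=1$. Logarithms are natural. Khintchine's inequality will be used in the form
\begin{equation}\label{eq:khin}
\E\Big|\sum_{i\leq m}\e_ia_i\Big|\geq\frac{\|a\|_2}{\sqrt2}\geq\frac{\|a\|_1}{\sqrt{2m}}
\end{equation}
for independent random signs $\e_i$. If $W$ is a sum of $j$ independent symmetric $\{0,\pm1\}$-valued variables, each nonzero with probability $r$, then $\E W^2=jr$ and $\E W^4\leq jr+3(jr)^2$. H\"older's inequality then gives
\begin{equation}\label{eq:walk}
\E|W|\geq\frac{(\E W^2)^{3/2}}{(\E W^4)^{1/2}}\geq\frac{jr}{\sqrt{1+3jr}}.
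\end{equation}

\section{The structure of sequential couplings}\label{sec:seq}

\subsection{Sequential couplings and their distortion}

\begin{definition}
Let $X,Y\in\Nm$ and $k\geq2$. A \emph{sequential coupling of length $k$} is a random sequence $\mathbf z=(z_1,\dots,z_k)$ of points $z_j=(x_j,y_j)\in X\times Y$ such that, for each $j$, the conditional law $\pi_j$ of $z_j$ given $z_1,\dots,z_{j-1}$ lies in $\coup$ almost surely.
\end{definition}

Each of $x_j$ and $y_j$ is then independent of the past, although the way they are paired may depend on it. In particular $(x_j)$ and $(y_j)$ are i.i.d.\ sequences. After a change on a null set, we regard $\pi_j$ as a Borel function of $(z_1,\dots,z_{j-1})$ with values in $\coup$.

\begin{definition}
The \emph{distortion} of a random sequence $\mathbf z$ is
\[
\dis_p(\mathbf z):=\Big(\avg_{i\neq j}\E|\Delta(z_i,z_j)|^p\Big)^{1/p}\quad(p<\infty),\qquad
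\dis_\infty(\mathbf z):=\max_{i\neq j}\|\Delta(z_i,z_j)\|_\infty .
\]
Its infimum over sequential couplings of length $k$ is $\TLB_{k,p}(X,Y)$. Its infimum over all couplings of $\mu_X^{\otimes k}$ and $\mu_Y^{\otimes k}$ is $\SLB_{k,p}(X,Y)$.
\end{definition}

\begin{lemma}[Monotonicity]\label{lem:mono}
For $p\in[1,\infty]$ we have $\SLB_{k,p}\leq\TLB_{k,p}\leq\GW_p$, and both lower bounds are nondecreasing in $k$.
\end{lemma}

\begin{proof}
The first inequality is an inclusion of feasible sets. Independent samples from $\pi\in\coup$ form a sequential coupling with distortion $\dis_p(\pi)$, which gives the second. Deleting one term of a sequential coupling leaves a sequential coupling, because a mixture of couplings is a coupling. For $p<\infty$, the average of $\dis_p^p$ over the possible deletions equals the original value. For $p=\infty$, no deletion increases the distortion. The same argument applies to $\SLB_{k,p}$.
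\end{proof}

\subsection{Nested distributions of edge weights}

We need a version with a parameter of the lemma on pushforwards of couplings in \cite[\S3.1]{CM19}.

\begin{lemma}[Lifting]\label{lem:lift}
Let $U$ be Polish, $\lambda\in\prob(U)$, $E$ a compact metric space, and $p<\infty$. Let $f:U\times X\to E$ and $g:U\times Y\to E$ be Borel. There is a Borel map $u\mapsto\pi_u\in\coup$ such that, for $\lambda$-almost every $u$,
\[
\int d_E\big(f(u,x),g(u,y)\big)^p\,d\pi_u(x,y)=W_p\big(f(u,\cdot)_*\mu_X,\,g(u,\cdot)_*\mu_Y\big)^p .
\]
\end{lemma}

\begin{proof}
The two pushforwards depend measurably on $u$, so optimal couplings $\tau_u$ between them can be chosen measurably \cite[Corollary 5.22]{Vil09}. Let $K(u,e)$ be a regular conditional law of $x$ given $u$ and $f(u,x)=e$, under $\lambda\otimes\mu_X$. Define $K'(u,e')$ in the same way from $g$. For almost every $u$, the measure $\pi_u:=\int K(u,e)\otimes K'(u,e')\,d\tau_u(e,e')$ lies in $\coup$ and pushes forward to $\tau_u$. On the exceptional null set, use the product coupling.
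\end{proof}

Taking $U$ to be a point shows that, for $p<\infty$, $\SLB_{k,p}$ is the Wasserstein distance between the laws of the sampled weight matrices with their diagonals removed. For metric spaces this is the quantity studied in \cite{XW26}.

To describe $\TLB_{k,p}$ in the same way, fix $p<\infty$ and a compact interval $J$ containing all weights under consideration. Let $E_k:=J^{k(k-1)}$ with the metric $(\avg_{i\neq j}|a_{ij}-b_{ij}|^p)^{1/p}$, and let $E_{j-1}:=(\prob(E_j),W_p)$ for $j=k,\dots,1$. These spaces are compact. Define Borel maps $h_j^X:X^j\to E_j$ by
\[
h^X_k(x_1,\dots,x_k):=\big(\w_X(x_i,x_j)\big)_{i\neq j},\qquad
h^X_{j-1}(x_1,\dots,x_{j-1}):=h^X_j(x_1,\dots,x_{j-1},\cdot)_*\mu_X .
\]
The result is an invariant $\iota_k(X):=h_0^X\in E_0$.

\begin{proposition}\label{prop:invariant}
For $p<\infty$ we have $\TLB_{k,p}(X,Y)=W_p(\iota_k(X),\iota_k(Y))$. In particular, $\TLB_{k,p}$ is a pseudometric. Its $p$th power is the value $V_0$ of the recursion
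\[
V_k(z_1,\dots,z_k)=\avg_{i\neq j}|\Delta(z_i,z_j)|^p,\qquad
V_{j-1}(z_1,\dots,z_{j-1})=\min_{\pi\in\coup}\int V_j(z_1,\dots,z_{j-1},z)\,d\pi(z).
\]
\end{proposition}

\begin{proof}
Put $V_j:=d_{E_j}(h_j^X,h_j^Y)^p$. These functions satisfy the recursion, by Lemma \ref{lem:lift} with $U$ a point. Along any sequential coupling we therefore have $V_0\leq\E V_1\leq\dots\leq\E V_k=\dis_p(\mathbf z)^p$. Now choose $\pi_1,\dots,\pi_k$ in turn by Lemma \ref{lem:lift}, with $\lambda$ the law of the past. This makes each inequality an equality.
\end{proof}

For finite networks, the recursion consists of $\sum_{j<k}(|X||Y|)^j$ OT problems of size $|X|\times|Y|$. Their number is polynomial for each fixed $k$.

\begin{example}[Level two]
Let $p<\infty$. The outgoing TLB of \cite{CM19} is $\inf_{\pi\in\coup}\|\mathrm{ecc}\|_{L^p(\pi)}$, where $\mathrm{ecc}(z):=\inf_{\pi'\in\coup}\|\Delta(z,\cdot)\|_{L^p(\pi')}$. The incoming TLB uses $\Delta(\cdot,z)$. For symmetric networks and $k=2$ we have $V_1=\mathrm{ecc}^p$, so $\TLB_{2,p}$ is exactly the TLB. For general networks, the recursion shows that $\TLB_{2,p}^p$ is at least the mean of the $p$th powers of the two versions.
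\end{example}

\section{Invariants and rates of convergence}\label{sec:bounds}

\subsection{The Rademacher complexity of a network}

For a compactly supported $\alpha\in\prob(\R^m)$, let
\[
\beta(\alpha):=\sup\big\{\E\langle\e,T\rangle:\ T\sim\alpha,\ \e\text{ uniform on }\{\pm1\}^m\big\},
\]
where the supremum runs over all joint laws. Its maximizers are the $W_2$-optimal couplings, and $\beta$ is continuous for $W_2$. For a bounded Borel function $f$ on $X^2$ and $u\in X^m$, let $\alpha^f_u$ be the law of $(f(x,u_1),\dots,f(x,u_m))$ when $x\sim\mu_X$.

\begin{definition}
The \emph{$m$th Rademacher complexity} of $X\in\Nm$ is
\[
\rho_m(X):=\frac{S_m(\w_X)+S_m(\w_X^\top)}{2m},\qquad\text{where}\quad S_m(f):=\int_{X^m}\beta(\alpha_u^f)\,d\mu_X^{\otimes m}(u).
\]
\end{definition}

The two terms account for outgoing and incoming weights. In the usual Rademacher complexity, the node $x$ is chosen freely after the signs are seen. Here it must keep the law $\mu_X$, so exceptional nodes count only in proportion to their mass.

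We also need a sparse variant. For $\theta\in(0,1]$, define $S_m^\theta(f)$ by replacing $\e$ with a vector $\xi$ of i.i.d.\ symmetric $\{0,\pm1\}$-valued entries with $\P(\xi_i\neq0)=\theta$. Thus $S_m^1=S_m$.

\begin{lemma}\label{lem:S}
The sequence $S_m^\theta(f)$ is nondecreasing in $m$, the sequence $S^\theta_m(f)/m$ is nonincreasing, and $|S^\theta_m(f)-S^\theta_m(g)|\leq m\|f-g\|_{L^1(\mu_X\otimes\mu_X)}$.
\end{lemma}

\begin{proof}
For fixed $u$ we are maximizing $\E\sum_i\xi_if(x,u_i)$ over couplings of $x\sim\mu_X$ with $\xi$. This gives the last claim. Appending an independent entry to $\xi$ gives the first. For the second, write a sum of $m+1$ terms as $1/m$ times the total of its $m+1$ subsums with one term omitted.
\end{proof}

\begin{proposition}[Size of $\rho_k$]\label{prop:rho}
Let $X\in\Nb$.
\begin{enumerate}
\item[(i)] If $X$ has at most $n$ nodes, then $\rho_k(X)\leq\sqrt{\log n/(2k)}$.
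\item[(ii)] We always have $\rho_k(X)\to0$.
\item[(iii)] If $\w_X(x,x')=\|\Phi(x)-\Phi(x')\|^2$ for a Borel map $\Phi$ into a separable Hilbert space, then $\rho_k(X)\leq3/(2\sqrt k)$.
\item[(iv)] If for each $t$ the families of sets $(\{\w_X(x,\cdot)>t\})_{x\in X}$ and $(\{\w_X(\cdot,x)>t\})_{x\in X}$ have VC dimension at most $d$, then $\rho_k(X)\leq C\sqrt{d/k}$ for an absolute constant $C$.
\item[(v)] We always have $\rho_k(X)\geq\frac1{6\sqrt k}\,\E|\w_X(x,u)-\w_X(\tilde x,\tilde u)|$, where $x,u,\tilde x,\tilde u$ are independent with law $\mu_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The measure $\alpha_u^{\w_X}$ is supported on at most $n$ points, all within Euclidean distance $\sqrt k/2$ of $(\frac12,\dots,\frac12)$. The subgaussian maximal inequality gives $\beta(\alpha_u^{\w_X})\leq\frac{\sqrt k}2\sqrt{2\log n}$. The same holds for $\w_X^\top$.

(ii) The preceding bound holds for any $[0,1]$-valued function that is constant on products of cells of an $n$-cell Borel partition. Such functions approximate $\w_X$ in $L^1$, so Lemma \ref{lem:S} applies.

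(iii) Translate $\Phi$ to have mean zero. Then $\E\|\Phi\|^2=\frac12\E\w_X\leq\frac12$, and $\|\Phi\|^2\leq1$ everywhere. We have
\[
\E\sum_i\e_i\w_X(x,u_i)=\E\Big[\big(\|\Phi(x)\|^2-\tfrac12\big)\sum_i\e_i\Big]-2\,\E\Big\langle\Phi(x),\sum_i\e_i\Phi(u_i)\Big\rangle .
\]
By Cauchy-Schwarz and integration over $u$, the two terms contribute at most $\sqrt k/2$ and $\sqrt k$ to $S_k(\w_X)$.

(iv) Write $\w_X=\int_0^1\mathbf 1_{\{\w_X>t\}}\,dt$. For each $t$ use the standard bound $\E\sup_{A}\sum_{i\leq k}\e_i\mathbf 1_A(u_i)\leq C\sqrt{dk}$, where $A$ ranges over a family of VC dimension at most $d$ \cite[\S8.3]{Ver18}.

(v) Draw $T,\tilde T\sim\alpha$ and $\e$ independently. Keep whichever of $T,\tilde T$ has the larger inner product with $\e$, breaking ties by a fair coin. Given the two vectors, each is kept with probability $\frac12$, so the kept vector has law $\alpha$. Hence $\beta(\alpha)\geq\frac12\E|\langle\e,T-\tilde T\rangle|$. By \eqref{eq:khin}, $S_k(\w_X)\geq\sqrt{k/8}\;\E|\w_X(x,u)-\w_X(\tilde x,u)|$. Add the bound for $\w_X^\top$ and use the triangle inequality and $2\sqrt8<6$.
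\end{proof}

By Schoenberg's theorem, (iii) covers all metrics of negative type. These include subsets of Hilbert space and of $L^1$, trees, and round spheres. It also covers squared Euclidean distances. By (v), the order $k^{-1/2}$ is then exact unless $\w_X$ is almost everywhere constant.

\subsection{A convergent hierarchy of lower bounds for $\GW_p$}

\begin{theorem}[Convergence and exact rate]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] For all $X,Y\in\Nm$ and $p\in[1,\infty]$,
\[
\TLB_{2,p}(X,Y)\leq\TLB_{3,p}(X,Y)\leq\cdots,\qquad\lim_{k\to\infty}\TLB_{k,p}(X,Y)=\GW_p(X,Y).
\]
\item[(b)] For all $X\in\Nb$, $p\in[1,\infty)$ and $k\geq2$,
\[
\frac{p}{2^{p+1}}\,\rho_k(X)\;\leq\;\sup_{Y\in\Nb}\big(\GW_p(X,Y)^p-\TLB_{k,p}(X,Y)^p\big)\;\leq\;6p\,\rho_k(X).
\]
The left inequality still holds if $Y$ is restricted to finite networks with uniform measure and weights in $\{0,1\}$.
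\end{enumerate}
\end{theorem}

\begin{remark}
For $p=1$, part (b) concerns the distance itself, and the constants are $\frac14$ and $6$. For every finite $p$, it shows that the hierarchy converges uniformly over $\mathcal A\times\Nb$, where $\mathcal A\subseteq\Nb$, if and only if $\sup_{X\in\mathcal A}\rho_k(X)\to0$.
\end{remark}

\begin{remark}[Alignments and stronger relaxations]
The proof also produces an alignment. For any sequential coupling $\mathbf z$, the random coupling $\bar\pi:=\frac1k\sum_j\pi_j$ satisfies $\E\dis_p(\bar\pi)^p\leq\dis_p(\mathbf z)^p+6p\rho_k(X)$. For finite networks, a feasible point of the degree $k$ Sherali-Adams relaxation of the GW problem is an exchangeable sequential coupling. The upper bound in (b) therefore holds for that relaxation and for any stronger one.
\end{remark}

The proof uses three lemmas. The first is a contraction principle in which the law of the index is prescribed and the contractions may depend on earlier signs.

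\begin{lemma}[Contraction]\label{lem:contr}
Let $\cG_0\subseteq\dots\subseteq\cG_m$ be $\sigma$-fields, and let $\e_i$ be a $\cG_i$-measurable random sign independent of $\cG_{i-1}$. Let $\varphi_i$ be a bounded, $\cG_{i-1}$-measurable random $L$-Lipschitz function on a compact interval $J$. Then every random vector $T\in J^m$ with law $\alpha$ satisfies
\[
\E\sum_{i\leq m}\e_i\varphi_i(T_i)\leq L\,\beta(\alpha).
\]
\end{lemma}

\begin{proof}
We may take $L=1$. Kantorovich duality \cite[Theorem 5.10]{Vil09} gives
\[
\beta(\alpha)=\inf_{\psi\in C(J^m)}\Big(\int\psi\,d\alpha+\E\sup_{t\in J^m}\big(\langle\e,t\rangle-\psi(t)\big)\Big).
\]
Fix $\psi$ and put
\[
F_r:=\E\sup_{t\in J^m}\Big(\sum_{i\leq r}\e_i\varphi_i(t_i)+\sum_{i>r}\e_it_i-\psi(t)\Big).
\]
The quantity to be bounded is at most $\int\psi\,d\alpha+F_m$. So it suffices to prove $F_r\leq F_{r-1}$. Condition on $\cG_{r-1}$ and $\e_{r+1},\dots,\e_m$. Then $\e_r$ is still a random sign, while $\varphi_r$ and the sum $A(t)$ of the terms not involving $\e_r$ are fixed. The conditional expectation in $F_r$ is
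\[
\tfrac12\sup_{t,t'}\big(A(t)+A(t')+\varphi_r(t_r)-\varphi_r(t'_r)\big)\leq\tfrac12\sup_{t,t'}\big(A(t)+A(t')+|t_r-t'_r|\big).
\]
By symmetry in $t$ and $t'$, the absolute value can be dropped. What remains is the conditional expectation in $F_{r-1}$.
\end{proof}

Next, fix a sequential coupling with conditional laws $\pi_j$, and fix $1\leq m<k$. We generate its first $m+1$ terms as follows. At step $i\leq m$, draw two independent points $z_i^\pm=(x_i^\pm,y_i^\pm)$ from $\pi_i(z_1,\dots,z_{i-1})$, and then an independent random sign $\e_i$. Put
\[
(z_i,z_i'):=\begin{cases}(z_i^-,z_i^+)&\text{if }\e_i=1,\\(z_i^+,z_i^-)&\text{if }\e_i=-1.\end{cases}
\]
Finally, draw $z=(x,y)$ from $\pi_{m+1}(z_1,\dots,z_m)$. For a bounded Borel function $c$ on $(X\times Y)^2$ and $\sigma,\tau\in\coup$, write $c(\sigma,\tau):=\int c\,d(\sigma\otimes\tau)$.

\begin{lemma}[Symmetrization]\label{lem:sym}
The sequence $(z_1,\dots,z_m,z)$ has the law of the first $m+1$ terms of the sequential coupling, and $\E c(z,z_i')=\E c(\pi_{m+1},\pi_i)$. Consequently
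\begin{equation}\label{eq:sym}
\E\sum_{i\leq m}\big(c(\pi_{m+1},\pi_i)-c(z_{m+1},z_i)\big)=\E\sum_{i\leq m}\e_i\big(c(z,z_i^+)-c(z,z_i^-)\big).
\end{equation}
The nodes $x_1^\pm,\dots,x_m^\pm,x$ are i.i.d. Moreover, there are $\sigma$-fields $\cG_0\subseteq\dots\subseteq\cG_m$ such that $y$ and all $x_i^\pm$ are $\cG_0$-measurable, $z_i^\pm$ are $\cG_{i-1}$-measurable, and $\e_i$ is $\cG_i$-measurable and independent of $\cG_{i-1}$.
\end{lemma}

\begin{proof}
Let $\cH_i$ be generated by everything drawn in steps $1,\dots,i$. Given $\cH_{i-1}$, the pair $(z_i,z_i')$ has law $\pi_i\otimes\pi_i$, and later steps do not use $z_i'$. So $(z_1,\dots,z_m,z)$ has the stated law. Given $z_1,\dots,z_m$, the pair $(z,z_i')$ has law $\pi_{m+1}\otimes\pi_i$. This proves the first assertions and \eqref{eq:sym}.

Given $\cH_{l-1}$, the pair $(x_l^+,x_l^-)$ has the fixed law $\mu_X\otimes\mu_X$. Given $\cH_m$, the node $x$ has law $\mu_X$ and the node $y$ has law $\mu_Y$. Hence $x_1^\pm,\dots,x_m^\pm,x$ are i.i.d., and the tuple $R_i:=((x_l^\pm)_{l>i},y)$ is independent of $\cH_i$. For $1\le i\le m$, let $\cG_{i-1}$ be generated by $\cH_{i-1}$, $z_i^\pm$ and $R_i$. Let $\cG_m$ be generated by $\cH_m$ and $y$. These $\sigma$-fields increase. The sign $\e_i$ is independent of $(\cH_{i-1},z_i^\pm)$, and together they generate $\cH_i$, which is independent of $R_i$. Thus $\e_i$ is independent of $\cG_{i-1}$.
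\end{proof}

The third lemma supplies the networks for the lower bound. Let $\theta\in\{1,\frac12,\frac14,\dots\}$, and let $\F$ be the field with $2/\theta$ elements. Define $h:\F\to\{0,\pm1\}$ by $h(0)=1$, $h(1)=-1$, and $h=0$ elsewhere. Give $Y_N:=\F^N\times\F^N$ the uniform measure, and put
\[
\chi_N\big((v,w),(v',w')\big):=h(v\cdot w').
\]

\begin{lemma}[Quasirandom networks]\label{lem:quasi}
Let $f$ be a bounded Borel function on $X^2$, and let $N\to\infty$.
\begin{enumerate}
\item[(i)] We have $\int f(x,x')\chi_N(y,y')\,d(\pi\otimes\pi)\to0$, uniformly over couplings $\pi$ of $X$ and $Y_N$. This remains true if $h$ is any function $\F\to[-1,1]$ with mean zero.
\item[(ii)] For each $k\geq2$ there are sequential couplings of $X$ and $Y_N$ with
\[
\liminf_{N\to\infty}\ \avg_{i\neq j}\E\,f(x_i,x_j)\chi_N(y_i,y_j)\geq\frac{S_k^\theta(f)}{2k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
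If $w_1,\dots,w_m$ are linearly independent and $v$ is uniform, then $v\cdot w_1,\dots,v\cdot w_m$ are independent and uniform on $\F$. A fixed number of independent uniform vectors are linearly independent with probability tending to $1$.

(i) For $a,b:Y_N\to[-1,1]$ and independent uniform $y,y',y''$, Cauchy-Schwarz gives
\[
\big|\E\,a(y)b(y')\chi_N(y,y')\big|^2\leq\E\,b(y')b(y'')\chi_N(y,y')\chi_N(y,y'')\leq\P(w',w''\text{ are linearly dependent}).
\]
If $f(x,x')=\mathbf 1_A(x)\mathbf 1_B(x')$, apply this with $a(y)=\pi(x\in A\mid y)$ and $b(y)=\pi(x\in B\mid y)$. Linear combinations of such $f$ are dense in $L^1(\mu_X\otimes\mu_X)$, and the integral is $1$-Lipschitz in $f$ for that norm.

(ii) Draw $z_1$ from the product coupling. Suppose $z_1,\dots,z_m$ have been drawn, with $y_i=(v_i,w_i)$. By Lemma \ref{lem:lift}, we can couple $x_{m+1}$ with a uniform $v_{m+1}$ so that the vectors
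\[
\big(f(x_{m+1},x_i)\big)_{i\leq m}\qquad\text{and}\qquad\big(h(v_{m+1}\cdot w_i)\big)_{i\leq m}
\]
are coupled $W_2$-optimally. Then draw $w_{m+1}$ independently. When $w_1,\dots,w_m$ are linearly independent, the second vector has the law of $\xi$. Hence the expected inner product of the two vectors tends to $S_m^\theta(f)$. Each reversed term $f(x_i,x_{m+1})h(v_i\cdot w_{m+1})$ has mean zero over $w_{m+1}$ unless $v_i=0$. So the average in (ii) tends to $\frac1{k(k-1)}\sum_{m<k}S_m^\theta(f)$. By Lemma \ref{lem:S}, $S_m^\theta(f)\geq\frac mkS_k^\theta(f)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the upper bound in (b). Fix $Y\in\Nb$ and a sequential coupling $\mathbf z$. Put $c:=|\Delta|^p$ and $A:=\avg_{i\neq j}c(\pi_i,\pi_j)$.

In the setting of Lemma \ref{lem:sym}, we have $c(z,z_i^+)=\varphi_i(T_i)$, where
\[
T_i:=\w_X(x,x_i^+),\qquad\varphi_i(t):=|t-\w_Y(y,y_i^+)|^p.
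\]
The function $\varphi_i$ is $\cG_{i-1}$-measurable and $p$-Lipschitz on $[0,1]$. Condition on the $\cG_0$-measurable tuple $u=(x_1^+,\dots,x_m^+)$. Since $x$ is independent of $u$, the vector $T$ has conditional law $\alpha_u^{\w_X}$. Applying Lemma \ref{lem:contr} and integrating over $u$ gives $\E\sum_i\e_ic(z,z_i^+)\leq pS_m(\w_X)$. The terms $-c(z,z_i^-)$ are bounded in the same way. So \eqref{eq:sym} is at most $2pS_m(\w_X)$. With $c^\top$ in place of $c$, it is at most $2pS_m(\w_X^\top)$. Summing over $m$ and using Lemma \ref{lem:S}, we obtain
\begin{equation}\label{eq:offdiag}
\E A-\dis_p(\mathbf z)^p\leq\frac{2p}{k(k-1)}\sum_{m=1}^{k-1}\big(S_m(\w_X)+S_m(\w_X^\top)\big)\leq4p\rho_k(X).
\end{equation}

It remains to handle the terms $c(\pi_i,\pi_i)$. Let $M(x')$ be the least median of $\w_X(\cdot,x')$. On the line, $\beta(\alpha)$ is the mean distance to a median of $\alpha$. Hence $S_1(\w_X)=\E|\w_X(x,x')-M(x')|$. Let $\sigma,\tau\in\coup$. Replacing $\w_X(x,x')$ by $M(x')$ changes each of $c(\sigma,\sigma)$ and $c(\tau,\sigma)$ by at most $pS_1(\w_X)$. It also makes them equal, because the integrand no longer involves $x$. Therefore
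\[
c(\sigma,\sigma)\leq c(\tau,\sigma)+2pS_1(\w_X),\qquad\text{and likewise}\qquad c(\sigma,\sigma)\leq c(\sigma,\tau)+2pS_1(\w_X^\top).
\]
Averaging gives $\frac1k\sum_ic(\pi_i,\pi_i)\leq A+2p\rho_1(X)$. The measure $\bar\pi=\frac1k\sum_j\pi_j$ lies in $\coup$, and $\rho_1\leq k\rho_k$ by Lemma \ref{lem:S}. So
\begin{equation}\label{eq:avg}
\GW_p^p\leq\dis_p(\bar\pi)^p=\Big(1-\frac1k\Big)A+\frac1{k^2}\sum_ic(\pi_i,\pi_i)\leq A+2p\rho_k(X).
\end{equation}
Taking expectations and using \eqref{eq:offdiag} proves the upper bound.

For the lower bound, take $\theta=1$ and give $Y_N$ the weights $(1+\chi_N)/2\in\{0,1\}$. Put $g(a):=a^p-(1-a)^p$. For $a\in[0,1]$ and $\chi=\pm1$,
\[
\Big|a-\frac{1+\chi}2\Big|^p=\frac{a^p+(1-a)^p}2-\frac{\chi\,g(a)}2 .
\]
With $a=\w_X$, the first term contributes the same amount to every coupling and every sequential coupling. Lemma \ref{lem:quasi} with $f=g\circ\w_X$ therefore gives
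\[
\liminf_{N\to\infty}\big(\GW_p(X,Y_N)^p-\TLB_{k,p}(X,Y_N)^p\big)\geq\frac{S_k(g\circ\w_X)}{4k}.
\]
Since $g'\geq p2^{1-p}$, Lemma \ref{lem:contr} with $\varphi_i=g^{-1}$ yields $S_k(g\circ\w_X)\geq p2^{1-p}S_k(\w_X)$. Transposing both networks changes neither $\GW_p$ nor $\TLB_{k,p}$, so the supremum in (b) also satisfies the corresponding bound with $\w_X^\top$. One of $S_k(\w_X)$ and $S_k(\w_X^\top)$ is at least $k\rho_k(X)$. This proves (b).

Monotonicity in (a) is Lemma \ref{lem:mono}. A common affine change of weights puts $X$ and $Y$ in $\Nb$. For $p<\infty$, convergence then follows from (b) and Proposition \ref{prop:rho}(ii). For $p=\infty$, let $a:=\lim_k\TLB_{k,\infty}$. Since $\TLB_{k,\infty}\geq\TLB_{k,p}$, we have $a\geq\GW_p$ for all finite $p$. The sets $\{\pi\in\coup:\dis_p(\pi)\leq a\}$ are thus nonempty, compact and decreasing in $p$. A common point satisfies $\dis_\infty(\pi)\leq a$, so $\GW_\infty\leq a$.
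\end{proof}

\begin{remark}[The $p$th powers are necessary]\label{rem:powers}
Part (b) implies $\GW_p-\TLB_{k,p}\leq(6p\rho_k(X))^{1/p}$. The exponent $1/p$ cannot be raised. Fix $k$ and $\theta$, take $X=Y_N$ and $Y=Y_{N'}$ with weights $|\chi_N|$ and $|\chi_{N'}|$, and let $N'\to\infty$ and then $N\to\infty$. Lemma \ref{lem:S} gives $\rho_k(X)\leq\theta+o(1)$. As long as the earlier $v_i$ are linearly independent and so are the earlier $w_i$, the weights to and from a new node are i.i.d.\ Bernoulli$(\theta)$ in either network. They can then be matched exactly, so $\TLB_{k,p}\to0$. But Lemma \ref{lem:quasi}(i), applied to $|h|-\theta$, gives $\GW_p^p\to2\theta(1-\theta)$.
\end{remark}

\subsection{Sharp bounds for the distance itself}

For finite $X$, we can estimate the error without taking powers, and with no bound on the weights of $Y$.

\begin{theorem}[Networks on $n$ nodes]\label{thm:minimax}
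Let $n,k\geq2$. Let $\Gamma_p(n,k)$ be the supremum of $\GW_p(X,Y)-\TLB_{k,p}(X,Y)$ over all $X\in\Nb$ with at most $n$ nodes and all $Y\in\Nm$. Put $\delta:=\min\{1,\log n/k\}$ and $\bar p:=\max\{p,2\}$. Then
\[
\tfrac1{30}\,\delta^{1/\bar p}\leq\Gamma_p(n,k)\leq6p\,\delta^{1/\bar p}\quad(1\leq p<\infty),\qquad\qquad\tfrac12\leq\Gamma_\infty(n,k)\leq1 .
\]
\end{theorem}

\begin{proof}
\emph{Upper bounds.} By Minkowski's inequality, all the numbers $\dis_p(\mathbf z)$ and $\|\Delta\|_{L^p(\sigma\otimes\tau)}$, with $\sigma,\tau\in\coup$, lie within $\frac12$ of $\|\w_Y-\frac12\|_p$. So $\Gamma_p\leq1$, and we may assume that $p<\infty$ and $\delta=\log n/k$.

Fix a sequential coupling $\mathbf z$. Put $r:=\dis_p(\mathbf z)$ and $R:=(\E A)^{1/p}$, with $A$ as in the preceding proof. The equality in \eqref{eq:avg} and the observation just made give $\GW_p^p\leq(1-\frac1k)R^p+\frac1k(R+1)^p$. Hence $\GW_p\leq R+k^{-1/p}$, again by Minkowski's inequality. Since $k^{-1/p}\leq2\delta^{1/\bar p}$, it suffices to show that $R-r\leq4p\delta^{1/\bar p}$. We may assume $R>r$.

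Apply Lemma \ref{lem:sym} to
\[
c(z,z'):=|\Delta(z,z')|^p-\operatorname{dist}\big(\w_Y(y,y'),[0,1]\big)^p .
\]
The subtracted term cancels on the left of \eqref{eq:sym}. The distance in it lies between $|\Delta|-1$ and $|\Delta|$, so $0\leq c\leq p|\Delta|^{p-1}$. Let $q\in(1,2]$ be the exponent conjugate to $\bar p$. For $a\in X$, the variable
\[
D_i(a):=c\big((a,y),z_i^+\big)-c\big((a,y),z_i^-\big)
\]
is $\cG_{i-1}$-measurable. Since $\log\cosh t\leq\min\{t^2,|t|\}\leq|t|^q$, successive conditioning shows that for $\lambda>0$,
\[
\E\exp\sum_{i\leq m}\big(\lambda\e_iD_i(a)-|\lambda D_i(a)|^q\big)\leq1 .
\]
By Jensen's inequality, the maximum of the exponent over the nodes $a$ has expectation at most $\log n$. Evaluating at $a=x$ bounds \eqref{eq:sym} by
\[
\frac{\log n}\lambda+\lambda^{q-1}\,\E\sum_{i\leq m}\big(c(z,z_i)^q+c(z,z_i')^q\big).
\]
Sum this over $m<k$, add the same bound for $c^\top$, and divide by $k(k-1)$. Since $(p-1)q\leq p$, Jensen's inequality gives
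\[
R^p-r^p\leq\frac{2\delta}\lambda+\lambda^{q-1}p^q\big(r^{(p-1)q}+R^{(p-1)q}\big)\leq\frac{2\delta}\lambda+2\lambda^{q-1}(pR^{p-1})^q .
\]
For $\lambda=\delta^{1/q}/(pR^{p-1})$, the right side equals $4pR^{p-1}\delta^{1/\bar p}$. The left side is at least $R^{p-1}(R-r)$, as required.

\emph{Lower bound for $p<\infty$.} Let $m\geq1$ be the largest integer with $m2^m\leq n$. Then $n<8^m$, so $m\geq(\log n)/3$. Give $X:=[m]\times\{0,1\}^m$ the uniform measure and the weights $\w_X((i,s),(i',s')):=s_{i'}$.

Given $u\in X^k$ and $\xi$, let $W_i$ be the sum of those $\xi_l$ for which $u_l$ has first coordinate $i$. For fixed $u$, the $W_i$ are independent and symmetric. Set $s_i=1$ if $W_i>0$, set $s_i=0$ if $W_i<0$, and toss a fair coin if $W_i=0$. Together with an independent first coordinate, this gives a uniform node of $X$. By \eqref{eq:walk},
\[
S_k^\theta(\w_X)\geq\frac m2\,\E|W_1|\geq\frac{k\theta}{2\sqrt{1+3k\theta/m}} .
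\]
Give $Y_N$ the weights $t\chi_N$, and suppose that $\theta=1$ or $p>1$. As $t\to\infty$ we have, uniformly,
\[
|t\chi_N-\w_X|^p=t^p|\chi_N|-pt^{p-1}\chi_N\w_X+o(t^{p-1}).
\]
Let $\theta_N:=\E|\chi_N|$, which tends to $\theta$. A coupling or sequential coupling under which $\chi_N\w_X$ has average $\kappa$ therefore has distortion $t\theta_N^{1/p}-\theta_N^{1/p-1}\kappa+o(1)$. Let $t\to\infty$ and then $N\to\infty$. Lemma \ref{lem:quasi} gives
\[
\Gamma_p(n,k)\geq\theta^{1/p-1}\,\frac{S_k^\theta(\w_X)}{2k}\geq\frac{\theta^{1/p}}{4\sqrt{1+3k\theta/m}} .
\]
For $p\leq2$, take $\theta=1$. For $p>2$, take the largest admissible $\theta\leq\min\{1,m/k\}$. In both cases the right side is at least $\frac1{16}\min\{1,m/k\}^{1/\bar p}\geq\frac1{30}\delta^{1/\bar p}$.

\emph{Lower bound for $p=\infty$.} Let $X=\{\pm1\}$ with $\w_X(x,x')=\mathbf 1_{\{x=x'\}}$. Let $Y$ be a cycle of odd length $N>k2^{k+2}$ with graph distance $d$. Put $\w_Y=0$ on adjacent pairs and $\w_Y=\frac12$ on all other pairs. Both measures are uniform. Given $\pi\in\coup$, choose for each $y$ a sign $x$ with $\pi(x,y)>0$. Two adjacent nodes receive the same sign, so $\GW_\infty=1$.

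We build a sequential coupling such that, after step $j$,
\[
x_ix_l=(-1)^{d(y_i,y_l)}\qquad\text{whenever }i,l\leq j\text{ and }d(y_i,y_l)\leq2^{k-j}.
\]
Draw $y_j$ uniformly. If it is within distance $2^{k-j}$ of an earlier node, this rule prescribes $x_j$. Two such prescriptions agree: the two earlier nodes are within distance $2^{k-j+1}$ of each other, and all three nodes lie on an arc shorter than $N/2$. Fewer than half of the possible values of $y_j$ have a prescribed sign. For the other values we use a coin, biased so that $x_j$ is uniform given the past. After step $k$, adjacent sampled nodes have opposite signs. Hence $\TLB_{k,\infty}\leq\frac12$.
\end{proof}

\section{Examples}\label{sec:examples}

The lower bounds above use very large networks $Y$. In this section both networks have controlled size. The letters $c,c_1,\dots$ now denote positive absolute constants.

\subsection{Labeled networks}

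Let $X,Y$ be finite probability spaces with \emph{label} maps $\ell$ to a common finite set, such that the label is uniform under both measures. A coupling or random sequence \emph{preserves labels} if matched nodes almost surely have the same label. Given $f:X^2\to\{\pm1\}$ and $\chi:Y^2\to\{\pm1\}$, define the \emph{correlations}
\[
\kappa(\pi):=\int f\chi\,d(\pi\otimes\pi),\qquad\kappa(\mathbf z):=\avg_{i\neq j}\E\,f(x_i,x_j)\chi(y_i,y_j).
\]
Let $\kappa_0$ be the maximum of $\kappa(\pi)$ over label-preserving $\pi\in\coup$. The next lemma shows that edge weights can enforce the labels exactly.

\begin{lemma}\label{lem:labels}
Suppose the number of labels exceeds a suitable absolute constant, and let $\eta:=1/100$. There are weights $\w_X,\w_Y$ in $[0,1]$ such that, for every $p<\infty$ and every label-preserving $\mathbf z$,
\[
\GW_p(X,Y)=\eta\Big(\frac{1-\kappa_0}2\Big)^{1/p},\qquad\dis_p(\mathbf z)=\eta\Big(\frac{1-\kappa(\mathbf z)}2\Big)^{1/p}.
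\]
In particular, $\GW_p(X,Y)-\dis_p(\mathbf z)\geq(\kappa(\mathbf z)-\kappa_0)/(200p)$ whenever $\kappa(\mathbf z)\geq\kappa_0$.
\end{lemma}

\begin{proof}
Let the label set be $[m]$. Write $|\sigma|$ for the number of points moved by a permutation $\sigma$. We first find $G:[m]^2\to\{0,1\}$ such that, for all permutations $\sigma,\tau$,
\begin{equation}\label{eq:rigid}
\#\{(a,a'):G(a,a')\neq G(\sigma a,\tau a')\}\geq m(|\sigma|+|\tau|)/24 .
\end{equation}
Choose $G$ uniformly at random. The permutation $\sigma\times\tau$ moves at least $m(|\sigma|+|\tau|)/2$ cells. A cycle of length $l\geq2$ contains at least $l/3$ disjoint pairs of consecutive cells. So the count includes at least $m(|\sigma|+|\tau|)/6$ independent fair indicators. By Hoeffding's inequality, \eqref{eq:rigid} fails with probability at most $e^{-m(|\sigma|+|\tau|)/48}$. At most $m^s$ permutations move exactly $s$ points. The total failure probability is thus at most $\sum_{(s,t)\neq(0,0)}(me^{-m/48})^{s+t}$, which is less than $1$ for large $m$.

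Now define
\[
\w_X(x,x'):=\tfrac12G(\ell x,\ell x')+\eta\,\frac{1+f(x,x')}2,\qquad
\w_Y(y,y'):=\tfrac12G(\ell y,\ell y')+\eta\,\frac{1+\chi(y,y')}2 .
\]
Where the two values of $G$ agree, $|\Delta|^p=\eta^p(1-f\chi)/2$. This gives the formula for $\dis_p(\mathbf z)$ and the upper bound on $\GW_p$. Where they disagree, $|\Delta|^p\geq25\eta^p$.

Let $\pi\in\coup$ match unequal labels with probability $\vartheta$. By Birkhoff's theorem, the pair of labels has the law of $(a,\sigma a)$, where $a$ is uniform and $\sigma$ is an independent random permutation with $\E|\sigma|=m\vartheta$. By \eqref{eq:rigid}, the values of $G$ disagree with $\pi\otimes\pi$-probability at least $\vartheta/12$. Hence
\[
\eta^{-p}\dis_p(\pi)^p\geq\frac{1-\kappa(\pi)}2+2\vartheta .
\]
Keep the label-preserving part of $\pi$. The remaining marginals give equal mass to each label, so they can be recoupled within labels. This produces a label-preserving $\pi'\in\coup$ such that $\pi\otimes\pi$ and $\pi'\otimes\pi'$ share mass at least $1-2\vartheta$. The right side above is therefore at least $(1-\kappa(\pi'))/2\geq(1-\kappa_0)/2$. The last assertion holds because $t^{1/p}$ has derivative at least $1/p$ on $(0,1]$.
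\end{proof}

\subsection{Example: two networks on $n$ nodes}

\begin{theorem}\label{thm:pair}
For every sufficiently large $n$, there are $X,Y\in\Nb$ with at most $n$ nodes each such that, for all $k\geq2$ and $p<\infty$,
\[
\GW_p(X,Y)-\TLB_{k,p}(X,Y)\geq\frac cp\,\min\Big\{1,\frac{\log n}k\Big\}^{1/2}.
\]
\end{theorem}

For $p\leq2$, a single pair of $n$-node networks thus attains the order in Theorem \ref{thm:minimax} at every level.

\begin{proof}
Let $m$ be the largest integer with $m2^{m+1}\leq n$. Let $X=Y=[m]\times\{\pm1\}\times\{\pm1\}^m$ with the uniform measure. The first two coordinates form the label. Put
\[
f\big((i,b,s),(i',b',s')\big):=b's_{i'},\qquad\chi\big((i,b,t),(i',b',t')\big):=t_{i'} .
\]
For a label-preserving coupling, averaging over $b'$ gives correlation $0$. So $\kappa_0=0$.

Now suppose that $j$ pairs have been drawn, with labels $(i_l,b_l)$. Put $W_i:=\sum_{l\leq j,\ i_l=i}b_l$. Draw $x_{j+1}$ uniformly, and let $s$ be its last coordinate. Give $y_{j+1}$ the same label and the last coordinate $t_i:=s_i\sgn W_i$. This defines a sequential coupling. The edges from the new pair to earlier pairs contribute $\sum_i|W_i|$. By \eqref{eq:walk}, this has mean at least $j/\sqrt{1+3k/m}$. The reversed edges have mean zero, by averaging over $b_{j+1}$. Summing over $j<k$ gives $\kappa(\mathbf z)\geq1/(2\sqrt{1+3k/m})$. Since $m$ has order $\log n$, Lemma \ref{lem:labels} finishes the proof.
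\end{proof}

\subsection{Example: laws of weight matrices converge more slowly}

\begin{theorem}\label{thm:slb}
For every $k\geq2$, there are $X,Y\in\Nb$ with $O(k^{3/4})$ nodes such that, for all $p<\infty$,
\[
\GW_p(X,Y)-\SLB_{k,p}(X,Y)\geq\frac cp\,k^{-1/4},\qquad
\GW_p(X,Y)-\TLB_{k,p}(X,Y)\leq C_p\sqrt{\frac{\log k}k},
\]
where $C_p$ depends only on $p$.
\end{theorem}

The construction rewards a small common drift of many matched points. A coupling of two distributions cannot change their means. A coupling of two Gaussian samples can move every point in the same direction, by reflecting the sample mean.

\begin{proof}
\emph{The networks.} Let $M$ be a large absolute constant and let $L\geq4$, both powers of two. Put $m:=ML^2$, and assume for now that $k=3mL^2$. Let $B$ be the space $\F_2^{\log_2m}$, let $H(a,a'):=(-1)^{a\cdot a'}$ be its Hadamard matrix, and fix an injection $e:\{-L,\dots,L\}\to B$.

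For $g\in\R$, let $U(g)$ be $\lfloor Lg\rfloor$ clipped to $[-L,L-1]$, and let $V(g)$ be $\lfloor Lg+\frac12\rfloor$ clipped to $[-L,L]$. For almost every $g$, we have $U(-g)=-1-U(g)$ and $V(-g)=-V(g)$. Hence every nondegenerate centered Gaussian $g$ satisfies
\begin{equation}\label{eq:means}
\E U(g)=-\tfrac12,\qquad\E V(g)=0 .
\end{equation}
A random node of $X$ is $(b,a,u,s)$, with independent coordinates. The label $(b,a)$ is uniform on $\{0,1,2\}\times B$, the coordinate $u$ is $U(g)$ for a standard Gaussian $g$, and $s$ is a random sign. A random node $(b,a,v,t)$ of $Y$ is defined in the same way, with $v=V(g)$. With primes marking the second node, define
\[
(f,\chi):=\begin{cases}\big(H(e(u+b'),a'),\ H(e(v),a')\big)&\text{if }b'\in\{0,1\},\\[2pt]
\big(-sH(a,a')(-1)^{u'},\ t(-1)^{v'}\big)&\text{if }b'=2,\end{cases}
\]
where each function is evaluated on the labels of its own network. Call $(u,v)$ \emph{close} if $v-u\in\{0,1\}$, and put $P(u,v):=-(-1)^{u+v}$. Then $P(u,v)=2(v-u)-1$ on close pairs. On all other pairs, the two sides differ by at most $4L$.

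\emph{Couplings of the networks.} Let $\pi\in\coup$ preserve labels, and let $\vartheta$ be the probability that $(u,v)$ is not close. By orthogonality of the rows of $H$, the terms with $b'\in\{0,1\}$ contribute exactly $(1-\vartheta)/3$ to $\kappa(\pi)$.

Let $d_a$ be the conditional mean of $P(u,v)$ given the label $(2,a)$. By \eqref{eq:means}, the conditional mean of $2(v-u)-1$ is zero. Therefore $\|d\|_2^2\leq\|d\|_1\leq4L\cdot3m\vartheta$. The terms with $b'=2$ equal $stH(a,a')P(u',v')$. They contribute at most
\[
\frac{\|Hd\|_1}{3m^2}\leq\frac{\|d\|_2}{3m}\leq\frac13\sqrt{\frac{12L\vartheta}m}.
\]
Maximizing the total over $\vartheta$ gives
\begin{equation}\label{eq:kappa0}
\kappa_0\leq\frac13+\frac Lm .
\end{equation}

\emph{A coupling of the samples.} Draw independent labels $(b_l,a_l)$, standard Gaussians $g_l$ and random signs $s_l$, for $l\in[k]$. Let $I_a$ be the set of indices with label $(2,a)$. If $I_a$ is nonempty, let $\bar g_a$ be the mean of $g_l$ over $I_a$. Whenever $|\bar g_a|<1/(4L)$, put $\tilde g_l:=g_l-2\bar g_a$ for $l\in I_a$. For all other indices put $\tilde g_l:=g_l$. On each group we have applied an orthogonal reflection on a set invariant under that reflection. So, given the labels, the $\tilde g_l$ are again independent standard Gaussians. Set
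\[
u_l:=U(g_l),\qquad v_l:=V(\tilde g_l),\qquad D_a:=\sum_{l\in I_a}P(u_l,v_l),\qquad t_l:=s_l\sgn(HD)_{a_l}.
\]
Given the labels and the Gaussians, the $t_l$ are independent random signs. We have thus defined a label-preserving coupling $\mathbf z$ of $\mu_X^{\otimes k}$ and $\mu_Y^{\otimes k}$.

Every pair $(u_l,v_l)$ is close, because $|\tilde g_l-g_l|<1/(2L)$. For $l'\neq l$, given $b_{l'}\neq2$, the label of $l'$ is uniform on $\{0,1\}\times B$ and independent of $(u_l,v_l)$. Such terms therefore contribute exactly $\frac13$ to $\kappa(\mathbf z)$. For fixed $l$, the terms with $b_{l'}=2$ and $l'\neq l$ sum to at least $|(HD)_{a_l}|-1$. Given the labels, the $D_a$ are independent. They are also symmetric, since negating the Gaussians of a group negates each $P(u_l,v_l)$ in it. By \eqref{eq:khin},
\begin{equation}\label{eq:kappaz}
\kappa(\mathbf z)\geq\frac13+\frac1{k-1}\Big(\frac1{\sqrt{2m}}\sum_{a\in B}\E|D_a|-1\Big).
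\end{equation}

We claim that $\E|D_a|\geq c_1L^2$. The size of $I_a$ has mean $L^2$ and variance at most $L^2$. So it lies in $[L^2/2,2L^2]$ with probability at least $\frac34$. Condition on labels for which this holds. Then $L\bar g_a$ has variance in $[\frac12,2]$, so $\tau:=-\bar g_a$ lies in $(\frac1{8L},\frac1{4L})$ with probability at least $c_2$. For $l\in I_a$, the variable $w:=g_l-\bar g_a$ is a centered Gaussian with variance in $[\frac12,1]$, and it is independent of $\tau$. For $\tau$ in the stated interval, \eqref{eq:means} and the monotonicity of $U$ give
\[
\E[P(u_l,v_l)\mid\tau]=2\,\E_w\big[V(w+\tau)-U(w-\tau)\big]-1\geq2\,\E_w\big[V(w+\tau)-V(w)\big]\geq c_3 .
\]
For the last step, note that $V$ has $2L$ unit jumps in $[-1,1]$, and each lies between $w$ and $w+\tau$ with probability at least a constant times $\tau$. Summing over $l\in I_a$ proves the claim.

\emph{Conclusion.} By \eqref{eq:kappa0}, \eqref{eq:kappaz} and the claim,
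\[
\kappa(\mathbf z)-\kappa_0\geq\frac{c_4}{\sqrt m}-\frac1{k-1}-\frac Lm\geq\frac1L\Big(\frac{c_4}{\sqrt M}-\frac2M\Big).
\]
Fix $M$ so large that the bracket is positive and Lemma \ref{lem:labels} applies. Then $\GW_p-\SLB_{k,p}\geq c_5/(pL)$, and both networks have $O(L^3)$ nodes. Here $k=3ML^4$. For general $k$, use the least admissible $L$ with $3ML^4\geq k$, together with Lemma \ref{lem:mono}. This $L$ has order $k^{1/4}$, which proves the first inequality.

Finally, $\kappa_0\leq\frac23$, so $\GW_p\geq\eta/6$. Theorem \ref{thm:main} gives $\GW_p-\TLB_{k,p}\leq6p\rho_k(X)/\GW_p^{p-1}$. The second inequality now follows from Proposition \ref{prop:rho}(i).
\end{proof}

\section{Discussion}\label{sec:discussion}

Iterating the construction behind the TLB recovers the GW distance between any two measure networks. For each finite $p$, the invariant $\rho_k(X)$ determines the worst error at level $k$ in the $p$th power, up to constant factors. The order in which nodes are matched is essential to this rate, as Theorem \ref{thm:slb} shows.

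Our optimality statements concern these hierarchies, and they are not lower bounds for arbitrary algorithms. We leave two questions open. First, for $1<p<\infty$ we have found the error in the distance itself for the class of $n$-node networks, but not for each individual network. By Remark \ref{rem:powers}, that error is not comparable to $\rho_k$ in general. Second, the networks in \S\ref{sec:examples} are directed and grow in size. They do not determine the rate of $\SLB_{k,p}$ for Euclidean data of fixed dimension.

\end{document}
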